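\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\hh}{\mathsf h}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\WO}{\operatorname{WO}}
\newcommand{\WF}{\operatorname{WF}}
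\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[Failure of the closure property for Fourier coefficients]{Failure of the closure property for Fourier coefficients of automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F30, 11F27, 17B08, 14G12}
\keywords{Fourier coefficients, rational nilpotent orbits, Hasse principle, Slodowy slices, theta lifts}

\begin{document}

\begin{abstract}
G\'omez, Gourevitch, and Sahi proved that if an automorphic representation of
$\GL_n$ has a nonzero Fourier coefficient for a nilpotent orbit, then it has
one for every smaller orbit. They asked what happens for other groups. We show
that this closure property is false in general, even when the smaller orbit lies
in the closure of the larger one at every place. Over every number field we
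construct a cuspidal counterexample on an inner form of $\Sp_{12}$. The
missing orbit has a generalized Whittaker model at all places. We also
give an Eisenstein counterexample on split $E_8$.

In both cases a Slodowy slice meets the larger orbit over every completion,
but not over the number field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Let $F$ be a number field with adele ring $\A$, and let $G$ be a connected
reductive $F$-group with Lie algebra $\g$. A \emph{rational orbit} is a
$G(F)$-orbit of nilpotent elements of $\g(F)$. Each rational orbit
defines a Fourier coefficient of automorphic forms, recalled in
Section~\ref{sec:setup}. For an automorphic representation $\pi$, realized
in a space of automorphic forms, let $\WO(\pi)$ be the set of rational
orbits whose coefficient is nonzero on $\pi$.

Write $\OO\le\OO'$ if, for every place $v$ of $F$, the orbit $\OO$ lies in
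the closure of $\Ad(G(F_v))\OO'$ in $\g(F_v)$. We say that $\pi$ has the
\emph{closure property} if
\begin{equation}\label{eq:closure}
 \OO'\in\WO(\pi),\quad \OO\le\OO'
 \quad\Longrightarrow\quad \OO\in\WO(\pi).
\end{equation}
For $\GL_n$ the relation $\le$ is the dominance order, and
\eqref{eq:closure} is a theorem of G\'omez, Gourevitch, and Sahi
\cite[Section~1.2]{GGS21}. For other groups they obtain partial results, and
they leave open the problem of describing $\WO(\pi)$ from its maximal elements
\cite[Section~1.3, Question~6]{GGS21}.

Statement \eqref{eq:closure} is the direct extension of their theorem to
general $G$. One takes closures in the local topologies, and not just in the
Zariski topology, because a nonzero Fourier coefficient gives a nonzero
generalized Whittaker space $\Wh_{\OO}(\pi_v)$ at each place. The $p$-adic
counterpart of \eqref{eq:closure} holds for every reductive group, by a recent theorem of
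Deng \cite[Theorem~1.1]{Deng}, which extends the results on maximal orbits in
\cite{MW87,Varma}. We prove that the global statement is false.

\begin{theorem}\label{thm:main}
Let $F$ be any number field. Let $D$ be a quaternion algebra over $F$ that is
split at the archimedean places and ramified at four or more places.
Let $G$ be the unitary group of the hyperbolic hermitian space of rank $6$
over $D$, an inner form of $\Sp_{12}$. There are an irreducible cuspidal
representation $\pi$ of $G(\A)$ and rational orbits $\OO'$ and $\OO$, of
geometric types $(4,4,2,2)$ and $(3,3,3,3)$, with the following properties.
\begin{enumerate}
\item $\OO'\in\WO(\pi)$, and the geometric type of $\OO'$ dominates that of every orbit in
$\WO(\pi)$.
\item $\OO\le\OO'$, and $\Wh_{\OO}(\pi_v)\ne0$ for every place $v$.
\item $\OO\notin\WO(\pi)$.
\end{enumerate}
Moreover, $\OO$ is the only rational orbit of its geometric type.
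\end{theorem}

By the last assertion, the failure cannot be repaired by changing the
rational form of the smaller orbit. It also occurs for a split group.

\begin{theorem}\label{thm:E8}
Let $G$ be the split group of type $E_8$. There are a number field $F$, an
irreducible automorphic representation $\pi$ of $G(\A)$, and rational orbits
$\OO'$ of type $A_6$ and $\OO$ of type $E_8(a_7)$, such that
\[
 \OO'\in\WO(\pi),\qquad \OO\le\OO',\qquad \OO\notin\WO(\pi).
\]
All orbits in $\WO(\pi)$ lie in the Zariski closure of the orbit $A_6$, and
$\Wh_{\OO}(\pi_v)\ne0$ for every finite place $v$.
\end{theorem}

This representation consists of degenerate Eisenstein series. For such
series we determine the whole set $\WO$, on any group. Let $S_f$ be the
Slodowy slice at $f\in\OO$, and write $\OO\preceq\OO'$ if $S_f(F)$ meets
$\OO'$. This condition implies $\OO\le\OO'$ (Lemma~\ref{lem:contract}).

\begin{theorem}\label{thm:Eis}
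Let $P$ be a proper parabolic $F$-subgroup of $G$, with nilradical $\n_P\subset\g$.
Let $\mathcal E(P,\lambda)$ be the space of degenerate Eisenstein series of
Section~\ref{sec:Eis}, with $\lambda$ in the range of absolute convergence. Then
\[
 \OO\in\WO(\mathcal E(P,\lambda))
 \quad\Longleftrightarrow\quad \OO\cap\n_P(F)\ne\varnothing.
\]
Moreover, $\mathcal E(P,\lambda)$ satisfies \eqref{eq:closure} with
$\preceq$ in place of $\le$.
\end{theorem}

\subsection{The argument}

Eisenstein series and theta series are sums over rational points. After
unfolding, a term can contribute to the coefficient at $f$ only if a linear
compatibility condition holds over $F$. Contraction along the grading of $f$,
or a direct calculation, turns this condition into the existence of a rational
parabolic subgroup or a rational isotropic subspace. The relation $\le$
supplies these objects only over the completions. We arrange that
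the Hasse principle fails for them.

For $E_8$, the slice at $E_8(a_7)$ meets the closure of $A_6$ in five
components, permuted by $\mathfrak S_5$. We twist by a Galois action in which
every element fixes a component, but no component is fixed by the whole
group.

For Theorem~\ref{thm:main} we use a skew-hermitian $D$-space $V$ of rank four.
Its Witt index is one over $F$, although it is hyperbolic over every $F_v$.
The coefficient of its theta kernel at $\OO$ vanishes, since a nonzero term
would give a totally isotropic plane in $V$. We lift a Poincar\'e series on the unitary
group of $V$. Its component at one finite place is chosen so that the lift is
supercuspidal there. A positivity argument shows that the Poincar\'e series has a
nonzero Fourier coefficient, and this transfers to a coefficient of the lift
at $\OO'$.

\subsection{Comparison with rational orbit relations}

In both examples $\OO\le\OO'$ holds and $\OO\preceq\OO'$ does not. A global
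closure theorem for general groups must therefore use a relation defined
over $F$, such as $\preceq$ or the order of
\cite[Definition~2.3.1]{GGKPS}. We do not decide whether \eqref{eq:closure}
holds for $\preceq$ and arbitrary $\pi$. That question includes the nonvanishing of
subregular coefficients of generic cusp forms, which is tied to the
nonvanishing of twisted central $L$-values \cite{JZ}. We also have no cuspidal
counterexample on a quasi-split group.

\subsection{Relation to earlier work}

Gelbart and Soudry \cite{GS87} gave cusp forms on the metaplectic cover of
$\operatorname{SL}_2$ that have a Whittaker model at every place, while the
corresponding Fourier coefficient vanishes. The orbit there is regular, so their
example does not bear on \eqref{eq:closure}.

The failure of the Hasse principle for quaternionic skew-hermitian forms is
classical; see Kneser \cite{Kneser} and \cite[Chapter~10, \S4]{Scharlau}.
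The Galois action used for $E_8$ is that of the familiar quintic polynomials with
a root modulo every integer \cite{BB}, and the geometry of the slice is due
to Fu, Juteau, Levy, and Sommers \cite{FJLS}. Our calculations with theta
kernels use the standard unfolding method, whose local form for general
orbits is given by G\'omez and Zhu \cite{GZ}. Poincar\'e series with a
supercuspidal component and a nonzero period appear in \cite{PSP}. Fourier
coefficients of degenerate Eisenstein series were studied for $\GL_n$ by Cai
\cite{Cai} and for symplectic groups by Hou and Lei \cite{HL}.

\subsection{Organization}

Section~\ref{sec:setup} fixes the definitions and states the local results
we need. Section~\ref{sec:Eis} proves Theorem~\ref{thm:Eis}, and
Section~\ref{sec:E8} deduces Theorem~\ref{thm:E8}.
Section~\ref{sec:orbits} constructs the two orbits in the quaternionic group,
and Section~\ref{sec:theta} computes the corresponding coefficients of theta
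lifts. Section~\ref{sec:conclusion} constructs the cusp form and proves
Theorem~\ref{thm:main}.

\section{Fourier coefficients, slices and local models}\label{sec:setup}

\subsection{The neutral coefficient}

Fix a nontrivial character $\psi$ of $F\backslash\A$ and a nondegenerate
invariant symmetric form $B$ on $\g$. For an $F$-group $L$, put
$[L]=L(F)\backslash L(\A)$. If $L$ is unipotent, we give $[L]$ volume one.

Complete a nilpotent $f\in\g(F)$ to a triple $(e,\hh,f)$ over $F$, with
$[\hh,e]=2e$, $[\hh,f]=-2f$ and $[e,f]=\hh$. For $f=0$ take $e=\hh=0$.
Let $\g_j$ be the eigenspaces of $\hh$, and let $\gamma_{\hh}$ be the
associated cocharacter. Put
\[
 N_f=\exp\g_{\ge2},\qquad \theta_f(n)=\psi(B(f,\log n)),\qquad
 S_f=f+\g^e\subset f+\g_{\ge0}.
\]
Then $\theta_f$ is a character of $[N_f]$. For a continuous function
$\varphi$ on $[G]$, define
\[
 \FF_f(\varphi)(g)=\int_{[N_f]}\varphi(ng)\theta_f(n)^{-1}\,dn .
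\]
This is the neutral Fourier coefficient of \cite{GGS17}. All triples whose
last member lies in a given rational orbit are $G(F)$-conjugate. Hence the
identical vanishing of $\FF_f(\varphi)$ depends only on the orbit of $f$.

The following contraction is standard; compare \cite[Lemma~4.1]{Deng}.

\begin{lemma}\label{lem:contract}
Let $k\supset F$ be a field, and let $x=f+\sum_{j\ge-1}x_j$ with
$x_j\in\g_j(k)$. For $t\in k^\times$,
\begin{equation}\label{eq:contract}
 t^2\Ad(\gamma_{\hh}(t))x=f+\sum_{j\ge-1}t^{j+2}x_j .
\end{equation}
If $k$ is a local field and $x$ is nilpotent, then $f$ lies in the closure of
$\Ad(G(k))x$.
\end{lemma}

\begin{proof}
The identity follows from the action of $\gamma_{\hh}(t)$ on $\g_j$ by $t^j$.
A nilpotent element is $G(k)$-conjugate to its multiples by squares, through
the cocharacter of its own triple. So the left side of \eqref{eq:contract}
lies in the orbit of $x$, and we let $t$ tend to zero.
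\end{proof}

\subsection{Local models}

We use local models only for even orbits, that is, those with $\g_j=0$ for odd $j$.
For these, $\Wh_{\OO}(\pi_v)=\Wh_f(\pi_v)$ is the space of functionals on
$\pi_v$ that transform under $N_f(F_v)$ by $\theta_f$. At archimedean places
we take continuous functionals on smooth vectors. If $\pi$ is irreducible and
$\OO\in\WO(\pi)$, then $\Wh_{\OO}(\pi_v)\ne0$ for all $v$.

\begin{theorem}\label{thm:local}
Let $\pi_v$ be an irreducible admissible representation of $G(F_v)$. Let
$f,f'\in\g(F_v)$ be nilpotent, with $\Wh_{f'}(\pi_v)\ne0$. Then
$\Wh_f(\pi_v)\ne0$ in each of the following cases.
\begin{enumerate}
\item The place $v$ is finite, and $f$ lies in the closure of
$\Ad(G(F_v))f'$.
\item The place $v$ is arbitrary, and $f$ lies in the closure of the orbit of
$f'$ under the centralizer in $G(F_v)$ of a neutral element for $f'$.
\end{enumerate}
\end{theorem}

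Part (1) follows from \cite[Theorem~1.1]{Deng}, which says that
$\Wh_f(\pi_v)\ne0$ exactly when $f$ belongs to the closed invariant set
$\WF(\pi_v)$. Part (2) follows from \cite[Theorem~A]{GGS17}, which gives a
surjection from the universal model for $f$ onto that for $f'$.

\subsection{Pushforward of measures}

\begin{lemma}\label{lem:push}
Let $\iota:M\to M'$ be a continuous injection of second countable locally
compact Hausdorff spaces. Let $m$ be a nonzero complex Radon measure on $M$ such that
$|m|(\iota^{-1}C')<\infty$ for every compact $C'\subset M'$. Then $\iota_*m$
is a nonzero Radon measure.
\end{lemma}

\begin{proof}
Choose a compact set $C$ with $m(C)\ne0$. By injectivity,
$(\iota_*m)(\iota C)=m(C)$.
\end{proof}

\section{Degenerate Eisenstein series}\label{sec:Eis}

\subsection{A rationality condition}

Let $\mathcal P=P\backslash G$ be the projective variety of conjugates of $P$.
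Its rational points are $\mathcal P(F)=P(F)\backslash G(F)$. For
$Q\in\mathcal P(F)$, write $\p_Q$ for its Lie algebra and $\n_Q$ for the Lie
algebra of its unipotent radical.

\begin{lemma}\label{lem:rational}
The following conditions on a nilpotent $f\in\g(F)$ are equivalent.
\begin{enumerate}
\item $f\in\n_Q$ for some $Q\in\mathcal P(F)$.
\item $\n_Q(F)$ meets $f+\g_{\ge-1}$ for some $Q\in\mathcal P(F)$.
\item $B(f,\cdot)$ vanishes on $\g_{\ge2}\cap\p_Q$ for some $Q\in\mathcal P(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The annihilator of $\g_{\ge2}\cap\p_Q$ is $\g_{\ge-1}+\n_Q$, so (2) and (3)
are equivalent. Clearly (1) implies (2). Suppose that $x\in\n_Q(F)$ lies in
$f+\g_{\ge-1}$. The element \eqref{eq:contract} belongs to the nilradical of
$Q_t=\gamma_{\hh}(t)Q\gamma_{\hh}(t)^{-1}$. Since $\mathcal P$ is projective,
$t\mapsto Q_t$ extends to an $F$-morphism $\mathbb A^1\to\mathcal P$. The
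incidence condition is closed, so $f\in\n_{Q_0}$.
\end{proof}

\subsection{Unfolding as a sum of measures}

Choose a maximal compact subgroup $K$ with $G(\A)=P(\A)K$. Let $H_P$, $\rho_P$ and
$\mathfrak a_P$ have their usual meanings \cite{MW95}. For
$\lambda\in\mathfrak a_{P,\mathbb C}^*$, put
$\varphi_\lambda(g)=e^{\langle\lambda+\rho_P,H_P(g)\rangle}$.
Assume that $\operatorname{Re}\lambda-\rho_P$ is strictly dominant. Then
$\sum_{\gamma\in P(F)\backslash G(F)}|\varphi_\lambda(\gamma g)|$ converges
locally uniformly \cite[II.1.5]{MW95}. For a continuous function $\beta$ on
the compact space $\mathcal X=P(\A)\backslash G(\A)$, put
\[
 E(\beta)(g)=\sum_{\gamma\in P(F)\backslash G(F)}
 \varphi_\lambda(\gamma g)\beta(\gamma g).
\]
The space $\mathcal E(P,\lambda)$ consists of the $E(\beta)$ with $\beta$
$K$-finite. Such $\beta$ are dense in $C(\mathcal X)$.

\begin{proof}[Proof of Theorem~\ref{thm:Eis}]
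Let $f\in\OO$ and $N=N_f$. The functional
$\nu(\beta)=\FF_f(E(\beta))(1)$ is a finite complex measure on $\mathcal X$.
A right translate of $E(\beta)$ is again of the form $E(\beta')$ with
$\beta'$ continuous. Hence $\OO\in\WO(\mathcal E(P,\lambda))$ if and only if
$\nu\ne0$.

Put $N_\gamma=N\cap\gamma^{-1}P\gamma$. Unfolding gives
\[
 \nu=\sum_{\gamma\in P(F)\backslash G(F)/N(F)}\nu_\gamma,\qquad
 \nu_\gamma(\beta)=\int_{N_\gamma(F)\backslash N(\A)}
 \varphi_\lambda(\gamma n)\beta(\gamma n)\theta_f(n)^{-1}\,dn .
\]
The sum converges in total variation. The measure $\nu_\gamma$ is carried by
the $\sigma$-compact set $P(\A)\backslash P(\A)\gamma N(\A)$.

These sets are pairwise disjoint. Indeed, two points of $\mathcal P(F)$ in
one $N(\A)$-orbit lie in one geometric $N$-orbit. Their transporter is a torsor under
a unipotent $F$-group, and so it has an $F$-point. It follows that $\nu\ne0$ if and
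only if some $\nu_\gamma$ is nonzero.

The function $n\mapsto\varphi_\lambda(\gamma n)\beta(\gamma n)$ is left
invariant under $N_\gamma(\A)$. So $\nu_\gamma=0$ if $\theta_f$ is nontrivial
on $N_\gamma(\A)$. Otherwise $\nu_\gamma$ is the pushforward of a nowhere
vanishing density under the injection
$N_\gamma(\A)\backslash N(\A)\to\mathcal X$, and it is nonzero by
Lemma~\ref{lem:push}. Thus $\nu\ne0$ is equivalent to
Lemma~\ref{lem:rational}(3), hence to $\OO\cap\n_P(F)\ne\varnothing$.

Finally, suppose that $\OO'$ meets both $\n_P(F)$ and $S_f(F)$. Then
Lemma~\ref{lem:rational}(2) holds for $f$, so $\OO$ meets $\n_P(F)$.
\end{proof}

\section{A slice with five components in \texorpdfstring{$E_8$}{E8}}\label{sec:E8}

\subsection{The geometry}

In this section $G$ is split of type $E_8$. Let $\mathbf O'$ be the geometric
orbit $A_6$, and let $(e_0,\hh_0,f_0)$ be a triple over
$\overline{\mathbb Q}$ with $f_0$ of type $E_8(a_7)$. We use three facts.
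\begin{itemize}
\item[(a)] Both orbits are even, and the centralizer of an element of
$\mathbf O'$ is connected \cite[Section~13.1]{Carter}.
\item[(b)] The centralizer $C$ of $(e_0,\hh_0,f_0)$ is isomorphic to
$\mathfrak S_5$ \cite[Section~13.1]{Carter}.
\item[(c)] The variety $S_{f_0}\cap\overline{\mathbf O'}$ has five irreducible
components, and $C$ permutes them transitively. This is the singularity
$5G_2$ of \cite[Theorem~1.2 and the graph for $E_8$]{FJLS}; for transitivity
see \cite[Section~1.8.1]{FJLS}.
\end{itemize}
A transitive action of $\mathfrak S_5$ on five points is faithful. We
identify $C$ with the permutation group of the five components.

Choose $s_0\in\mathbf O'$, and let $P$ be its Jacobson--Morozov parabolic.
Since $s_0$ is even, its $P$-orbit is dense in $\n_P$. Its centralizer lies in
$P$ \cite[Section~5.7]{Carter}. Consequently the projective morphism
\[
 \mu:\mathcal T=\{(x,Q):Q\in\mathcal P,\ x\in\n_Q\}\longrightarrow
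 \overline{\mathbf O'}
\]
is surjective, and is an isomorphism over $\mathbf O'$.

\begin{lemma}\label{lem:components}
Let $f$ be of type $E_8(a_7)$. The variety $\widetilde S=\mu^{-1}(S_f)$ is
smooth. The variety $S_f\cap\mathbf O'$ is open and dense both in $\widetilde S$
and in $S_f\cap\overline{\mathbf O'}$.
\end{lemma}

\begin{proof}
The action map $G\times S_f\to\g$ is smooth \cite[Section~7.4]{Slodowy}. By
base change, $G\times\widetilde S\to\mathcal T$ is smooth, hence open. Since
$\mathcal T$ is smooth and $\mu^{-1}(\mathbf O')$ is dense in it, the
assertions on $\widetilde S$ follow. The last assertion follows by applying $\mu$.
\end{proof}

\subsection{Twisting the slice}

\begin{proposition}\label{prop:twist}
There are a number field $F$, over which $s_0$ and $P$ are defined, and an
element $f\in\g(F)$ of type $E_8(a_7)$, such that:
\begin{enumerate}
\item $S_f(F_v)$ meets $\Ad(G(F_v))s_0$ for every place $v$;
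\item $f\notin\n_Q$ for every $Q\in\mathcal P(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a totally imaginary number field $F_0$ over which $s_0$, $P$, the
triple $(e_0,\hh_0,f_0)$, the elements of $C$ and the five components are
defined. The subgroup
\[
 \Gamma=\langle(123),(12)(45)\rangle\subset C
\]
is isomorphic to $\mathfrak S_3$. Each of its elements has a fixed point, but
its orbits are $\{1,2,3\}$ and $\{4,5\}$. Let $L/F_0$ be a Galois extension
with group $\Gamma$, and let $\tau\mapsto c_\tau\in G(F_0)$ be the resulting
homomorphism of $\Gal(\overline{\mathbb Q}/F_0)$.

The Hasse principle for simply connected groups gives $H^1(F_0,G)=1$
\cite[Theorem~6.6]{PR}. So $c_\tau=g^{-1}\tau(g)$ for some
$g\in G(\overline{\mathbb Q})$. The triple
$(e,\hh,f)=\Ad(g)(e_0,\hh_0,f_0)$ is then defined over $F_0$, and $\tau$
permutes the five components of $S_f\cap\mathbf O'$ by $c_\tau$.

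Consider the $F_0$-variety
\[
 T=\{y\in G:\Ad(y)s_0\in S_f\}.
\]
It is a principal bundle over $S_f\cap\mathbf O'$ under the centralizer of
$s_0$, which is connected. It therefore has five geometric components
$T_1,\ldots,T_5$, again permuted by $c_\tau$. The component $T_i$ is defined and
geometrically irreducible over the subfield $L_i\subset L$ fixed by the
stabilizer of $i$. By the Lang--Weil estimate and Hensel's lemma, it has points
over almost all completions of $L_i$. If $v$ is unramified in $L$, a
Frobenius element at $v$ fixes some $i$, and then $L_i$ has a completion equal
to $F_{0,v}$. Hence the set $\Sigma$ of places with $T(F_{0,v})=\varnothing$ is
finite. It contains no archimedean place, as these are complex.

For $v\in\Sigma$, choose a finite extension $k_v/F_{0,v}$ with
$T(k_v)\ne\varnothing$. After enlarging these fields we may assume that they
have the same degree $d$. Choose a further finite place $v'$ that splits
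completely in $L$, and any extension $k_{v'}/F_{0,v'}$ of degree $d$. Weak
approximation and Krasner's lemma give an extension $F/F_0$ of degree $d$
with $F\otimes_{F_0}F_{0,v}\simeq k_v$ for $v\in\Sigma\cup\{v'\}$. Now $T$
has points over every completion of $F$, which is (1).

Since $L$ embeds in $F_{0,v'}$ and $F\otimes_{F_0}F_{0,v'}$ is a field,
$F\otimes_{F_0}L$ is a field. So $\Gal(\overline{\mathbb Q}/F)$ still acts on
the five components through all of $\Gamma$, and fixes none of them. If $f\in\n_Q$ with
$Q\in\mathcal P(F)$, then $(f,Q)\in\widetilde S(F)$. By
Lemma~\ref{lem:components} this point lies on exactly one of the five components of
$\widetilde S$, which must then be Galois stable. This contradiction proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E8}]
Take $F$ and $f$ as in Proposition~\ref{prop:twist}. Let $\OO$ and $\OO'$ be
the rational orbits of $f$ and $s_0$. At each place, the representation
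induced from the character $\lambda$ is irreducible outside a countable union of proper
analytic subsets of $\mathfrak a^*_{P,\mathbb C}$
\cite[Theorem~1.1]{SV}, \cite[Th\'eor\`eme~3.2]{Sauvageot}. We may therefore
choose $\lambda$ in the range of convergence so that
$\pi=\mathcal E(P,\lambda)$ is irreducible.

By Theorem~\ref{thm:Eis}, $\WO(\pi)$ contains $\OO'$, does not contain $\OO$,
and consists of orbits in $\overline{\mathbf O'}$.
Proposition~\ref{prop:twist}(1) and Lemma~\ref{lem:contract} give
$\OO\le\OO'$. The local models exist by Theorem~\ref{thm:local}(1).
\end{proof}

\section{Two orbits in a quaternionic unitary group}\label{sec:orbits}

From now on $F$, $D$ and $G$ are as in Theorem~\ref{thm:main}.
Modules over $D$ are right modules, and forms are conjugate-linear in the
first variable. We write $D_v=D\otimes_FF_v$.

\subsection{A skew-hermitian plane}

Choose a nonzero pure quaternion $\alpha$ and put $E=F(\alpha)$. Write
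$D=E\oplus Ej$ with $j\alpha=-\alpha j$ and $j^2=b\in F^\times$. A place $v$
ramifies in $D$ exactly when $b$ is not a norm from $E\otimes F_v$. Fix two
ramified places $v_1,v_2$. By class field theory there is $c\in F^\times$
that fails to be a local norm from $E$ precisely at $v_1$ and $v_2$.
Then $c$ is not a norm from $E$. Neither is $c/b$, as one sees at a third
ramified place.

Let $V_0=D^2$, with the diagonal skew-hermitian form
$(\ ,\ )=\langle\alpha,-c\alpha\rangle$.

\begin{lemma}\label{lem:plane}
The space $V_0$ is anisotropic over $F$ and hyperbolic over every $F_v$.
\end{lemma}

\begin{proof}
For $z\in E$, or $z\in E\otimes F_v$, we have
\begin{equation}\label{eq:norms}
 \bar z\alpha z=\Nrd(z)\alpha,\qquad
 \overline{zj}\,\alpha\,zj=b\Nrd(z)\alpha .
\end{equation}
At each place either $c$ or $c/b$ is a norm. So
$\langle\alpha\rangle\simeq\langle c\alpha\rangle$ over $F_v$, and $V_0$ is
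hyperbolic there.

If $V_0$ were isotropic over $F$, then $\bar x\alpha x=c\alpha$ for some
$x\in D^\times$. Thus $x^{-1}\alpha x=(c/\Nrd x)\alpha$, and squaring gives
$c/\Nrd x=\pm1$. So $x$ commutes or anticommutes with $\alpha$, that is,
$x\in E\cup Ej$. By \eqref{eq:norms}, $c$ or $c/b$ would be a norm from $E$.
\end{proof}

\begin{remark}
Over $\mathbb Q$ one can take $\alpha^2=-1$, $b=3\cdot7\cdot11\cdot19$ and
$c=21$.
\end{remark}

\subsection{The smaller orbit}

Let $(W,\langle\ ,\ \rangle)$ be the hyperbolic hermitian space of rank six,
so that $G=\operatorname{U}(W)$. Take $B(x,y)=\Trd(xy)$. For $z,w\in W$,
define $y_{z,w}\in\g$ by
$y_{z,w}(u)=z\langle w,u\rangle-w\langle z,u\rangle$. The map
$u\mapsto z\langle w,u\rangle$ has reduced trace $\Trd\langle w,z\rangle$, so
\begin{equation}\label{eq:pairing}
 B(x,y_{z,w})=2\Trd\langle w,xz\rangle\qquad(x\in\g).
\end{equation}

A triple $(e,\hh,f)$ gives a grading $W=\bigoplus W_i$. The spaces $W_i$ and
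$W_{-i}$ are in duality, and $f:W_i\to W_{i-2}$ is injective for $i>0$.
If $z\in W_i$ and $w\in W_j$, then $y_{z,w}\in\g_{i+j}$.
The Jordan type of $f$ over $D$ is a partition of $6$, which we call its
$D$-type. The geometric type is obtained by repeating each part twice.

\begin{lemma}\label{lem:unique}
Let $k=F$ or $k=F_v$. The nilpotent elements of $\g(k)$ of geometric type
$(3,3,3,3)$ form a single $G(k)$-orbit.
\end{lemma}

\begin{proof}
For such an element, $W_k=W_2\oplus W_0\oplus W_{-2}$, with each summand of
rank two. The map $f:W_2\to W_0$ is an isomorphism, and $f:W_0\to W_{-2}$ is minus
its adjoint. Conversely, these data exist and define an element of the given
type. The pair $(W_k,f)$ is determined up to isometry by the hermitian
space $W_0$.

If $D\otimes k$ is split, $W_0$ corresponds to a symplectic space of dimension
four, and so is unique. Otherwise $W_0$ has a diagonal form with entries in
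$k^\times$, and $\Nrd$ maps onto $k^\times$. For $k=F$ this is the
Hasse--Schilling theorem, since $D$ is split at the real places. So
$W_0\simeq\langle1,1\rangle$.
\end{proof}

Let $\OO$ denote this rational orbit.

\subsection{The larger orbit}

Fix a decomposition
\begin{equation}\label{eq:grading}
 W=W_3\oplus W_1\oplus W_{-1}\oplus W_{-3}
\end{equation}
with summands of ranks $1,2,2,1$, in which $W_i$ pairs only with $W_{-i}$.
Write $W_3=w_3D$, and identify $W_1$ with $V_0$ as a $D$-module. For
$x\in V_0$, or $x\in V_0\otimes F_v$, there is a unique element $f_x$ of $\g$ of
degree $-2$ such that
\begin{equation}\label{eq:fx}
 f_xw_3=x,\qquad \langle w,f_xz\rangle=(w,z)\quad(z,w\in W_1).
\end{equation}
The map $f_x:W_1\to W_{-1}$ is bijective, and
\begin{equation}\label{eq:powers}
 \langle w_3,f_x^2z\rangle=-(x,z)\quad(z\in W_1),\qquad
 \langle w_3,f_x^3w_3\rangle=-(x,x).
\end{equation}

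Let $x\in V_0$ be nonzero. Then $(x,x)\ne0$ by Lemma~\ref{lem:plane}. By
\eqref{eq:powers}, $W$ is the orthogonal sum of a Jordan chain of length four
starting at $w_3$ and a chain of length two starting in $x^\perp\subset V_0$.
Thus $f_x$ has $D$-type $(4,2)$, and \eqref{eq:grading} is the grading of
a triple through $f_x$. Let $\OO'_x$ be its rational orbit.

\begin{proposition}\label{prop:degeneration}
Let $0\ne x\in V_0$, and let $v$ be any place. The closure of the orbit of $f_x$
under the subgroup of $G(F_v)$ preserving \eqref{eq:grading} meets
$\Ad(G(F_v))\OO$. In particular, $\OO\le\OO'_x$.
\end{proposition}

\begin{proof}
Over $F_v$ the space $V_0$ is hyperbolic. By Witt cancellation, $x^\perp$ has
a basis vector $x'$ with $(x',x')=-(x,x)$. Put $p=(x+x')/2$ and $q=(x-x')/2$.
These vectors are isotropic and form a basis. Also $x=p+q$, and $(q,p)$ is invertible.

For $t\in F_v^\times$, let $g_t\in G(F_v)$ preserve \eqref{eq:grading} and
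act by
\[
 p\mapsto pt,\qquad q\mapsto qt^{-1},\qquad w_3\mapsto w_3t^{-1}.
\]
It preserves the form $(\ ,\ )$ on $W_1$. Therefore
$\Ad(g_t)f_x=f_{pt^2+q}$, which tends to $f_q$ as $t\to0$.

By \eqref{eq:powers}, $f_q^3=0$, and $f_q^2$ is injective on $pD_v$. It is
also injective on $w_3D_v$, and the two images have different degrees. So
$f_q^2$ has rank at least four on the $12$-dimensional standard
representation. Hence $f_q$ has geometric type $(3,3,3,3)$, and
Lemma~\ref{lem:unique} applies.
\end{proof}

\begin{remark}
The relation $\OO\preceq\OO'_x$ does not hold. For $s\in\g(F)$, the form
$\langle w,sz\rangle$ is skew-hermitian and nondegenerate on $W/\ker s$.
For $s=f_x$ it is the sum of $V_0$ and a hyperbolic plane, so its Witt index is
one. Now let $f\in\OO$ and $s\in S_f(F)$. The weight-two space for $f$ injects
into $W/\ker s$ with totally isotropic image. The Witt index is then at least two.
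\end{remark}

\section{Fourier coefficients of theta lifts}\label{sec:theta}

\subsection{The theta kernel}

Let $V=\varepsilon D\oplus V_0\oplus\varepsilon^*D$ be the orthogonal sum of
$V_0$ and a hyperbolic plane with isotropic basis $\varepsilon,\varepsilon^*$.
By Lemma~\ref{lem:plane}, $V$ has Witt index one and is hyperbolic over every
$F_v$. Let $H$ be its full isometry group.

Put $Y=W_3\oplus W_1$ and $Y^*=W_{-1}\oplus W_{-3}$, with respect to
\eqref{eq:grading}. The stabilizer of $Y$ in $G$ is $\GL(Y)\ltimes U_Y$, where the Lie
algebra of $U_Y$ is spanned by the $y_{z,w}$ with $z,w\in Y$. The Weil
representation $\omega$ of $G(\A)\times H(\A)$ acts on the Schwartz space of
$\Hom_D(Y,V)(\A)$ \cite{Kudla94}. We choose its additive character so that
\begin{equation}\label{eq:Weil}
 \begin{aligned}
 \omega(h)\Phi(X)&=\Phi(h^{-1}X) &&(h\in H(\A)),\\
 \omega(r)\Phi(X)&=\Phi(X\circ r) &&(r\in\GL(Y)(\A)\text{ unipotent}),\\
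 \omega(\exp y_{z,w})\Phi(X)&=\psi\bigl(2\Trd(Xw,Xz)\bigr)\Phi(X)
 &&(z,w\in Y(\A)).
 \end{aligned}
\end{equation}
For a smooth compactly supported function $\varphi$ on $[H]$, put
\[
 \vartheta_\Phi(g,h)=\sum_{X\in\Hom_D(Y,V)}\omega(g,h)\Phi(X),\qquad
 \Theta(\varphi,\Phi)(g)=\int_{[H]}\vartheta_\Phi(g,h)\varphi(h)\,dh .
\]

\subsection{Vanishing}

\begin{proposition}\label{prop:vanishing}
If $f\in\g(F)$ has $D$-type $(3,3)$, $(5,1)$ or $(6)$, then
$\FF_f(\Theta(\varphi,\Phi))=0$ for all $\varphi$ and $\Phi$.
\end{proposition}

\begin{proof}
In this proof $W_i$ denotes the grading attached to $f$. In each of the three
cases, $W_{\ge2}$ has rank two. The totally isotropic space $W_{>0}$ lies in a
maximal one, which is contained in $W_{\ge0}$. After conjugating $f$, we may
assume that $W_{>0}\subset Y\subset W_{\ge0}$. Then $N=N_f$ stabilizes $Y$.

Let $N_X$ be the stabilizer in $N$ of $X\in\Hom_D(Y,V)$. By \eqref{eq:Weil},
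there is a character $c_X$ of $[N_X]$ such that
$\omega(n)\Phi(X)=c_X(n)\Phi(X)$ for $n\in N_X(\A)$ and all $\Phi$.
Unfolding gives
\[
 \FF_f(\vartheta_\Phi(\cdot,h))(g)=\sum_{X\bmod N(F)}
 \int_{N_X(F)\backslash N(\A)}\omega(ng,h)\Phi(X)\,\theta_f(n)^{-1}\,dn .
\]
The term indexed by $X$ vanishes unless $c_X=\theta_f$ on $N_X(\A)$. Suppose
that this equality holds for some $X$.

For $z,w\in W_{\ge2}(\A)$, the element $\exp y_{z,w}$ lies in $N_X(\A)$.
Its logarithm has weights at least four, so $\theta_f$ is trivial on it. By
\eqref{eq:Weil}, $X(W_{\ge2})$ is totally isotropic. Since $V$ has Witt index
one, there is a nonzero $z\in W_{\ge2}$ with $Xz=0$.

Let $U_z$ be the unipotent radical of the stabilizer of $zD$. Its Lie algebra
is $\{y_{z,w}:w\in z^\perp\}$. The group $U_z(\A)$ is generated by the elements $\exp y_{z,w}$
with $w\in Y(\A)$, together with those with $w\in(Y^*\cap z^\perp)(\A)$. The former
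act on the value at $X$ by $\psi(2\Trd(Xw,Xz))=1$. The latter belong to
$\GL(Y)$ and act on $Y$ by $u\mapsto u+z\langle w,u\rangle$, so they fix $X$.
Thus $U_z\cap N\subset N_X$, and $c_X$ is trivial on $(U_z\cap N)(\A)$.

Let $z_i$ be the nonzero component of $z$ of lowest weight, so that $i\ge2$. For
$w\in W_{2-i}(\A)$ we have $\langle w,z\rangle=0$ and
$y_{z,w}\in\g_{\ge2}(\A)$. So $\exp y_{z,w}\in(U_z\cap N)(\A)$. By
\eqref{eq:pairing},
\[
 \theta_f(\exp y_{z,w})=\psi\bigl(2\Trd\langle w,fz_i\rangle\bigr).
\]
Since $fz_i\ne0$, this is not identically one, which is a contradiction.
\end{proof}

\subsection{Nonvanishing}

We return to the grading \eqref{eq:grading}. Define $X_0:Y\to V$ by
$X_0w_3=\varepsilon$ and $X_0z=z$ for $z\in W_1=V_0$. Let $U\subset H$ be the
unipotent radical of the stabilizer of $\varepsilon D$. Let $Z$ be the
stabilizer of $X_0$, that is, the pointwise stabilizer of
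$\varepsilon^\perp$. It is central in $U$. The formula
$nz=z+\varepsilon\zeta_n(z)$, for $z\in V_0$, identifies $U/Z$ with $\Hom_D(V_0,D)$.
The characters of $[U/Z]$ are therefore
\[
 \chi_x(n)=\psi\bigl(2\Trd\zeta_n(x)\bigr)\qquad(x\in V_0).
\]
Put
\[
 \varphi_Z(h)=\int_{[Z]}\varphi(nh)\,dn,\qquad
 \varphi_x(h)=\int_{[U]}\varphi(nh)\chi_x(n)^{-1}\,dn .
\]

\begin{proposition}\label{prop:unfold}
For $0\ne x\in V_0$,
\begin{equation}\label{eq:unfold}
 \FF_{f_x}(\Theta(\varphi,\Phi))(1)=
 \int_{Z(\A)\backslash H(\A)}\Phi(h^{-1}X_0)\varphi_x(h)\,dh .
\end{equation}
If $\varphi_x\ne0$, this is nonzero for some $\Phi$.
\end{proposition}

\begin{proof}
We have $N_{f_x}=U_Y\rtimes R$. Here $R\subset\GL(Y)$ consists of the maps
$r_\zeta$, for $\zeta\in\Hom_D(V_0,D)$, that fix $w_3$ and send $z\in W_1$ to
$z+w_3\zeta(z)$. If $\zeta=\langle w,\cdot\rangle$ with $w\in W_{-1}$, then
$r_\zeta=\exp y_{w_3,w}$. So \eqref{eq:pairing} gives
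$\theta_{f_x}(r_\zeta)=\psi(2\Trd\zeta(x))$.

By \eqref{eq:pairing} and \eqref{eq:Weil}, integration over $[U_Y]$ retains
exactly those $X$ for which
\[
 (Xw,Xz)=\langle w,f_xz\rangle=(X_0w,X_0z)\qquad(z,w\in Y).
\]
Those with $Xw_3=0$ are fixed by $R$. They disappear on integration over
$[R]$, because $x\ne0$. The others are injective, since the form on $W_1$ is
nondegenerate. By Witt's theorem they form the single orbit $H(F)X_0$.

Choose $n_\zeta\in U(\A)$ lifting $\zeta$. Then
$X_0\circ r_\zeta=n_\zeta X_0$. The left side of \eqref{eq:unfold} is thus
\[
 \int_{[R]}\theta_{f_x}(r_\zeta)^{-1}
 \int_{Z(\A)\backslash H(\A)}\Phi(h^{-1}n_\zeta X_0)\varphi_Z(h)\,dh\,d\zeta .
\]
Replace $h$ by $n_\zeta h$ and integrate over $\zeta$ to obtain
\eqref{eq:unfold}. All integrals converge absolutely, because $[R]$ and the
support of $\varphi$ are compact, and the theta series converges absolutely and
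locally uniformly.

The map $h\mapsto h^{-1}X_0$ is a continuous injection of
$Z(\A)\backslash H(\A)$ into $\Hom_D(Y,V)(\A)$. If $\varphi_x\ne0$,
Lemma~\ref{lem:push} shows that \eqref{eq:unfold} is the integral of $\Phi$
against a nonzero Radon measure. It is therefore nonzero for some smooth $\Phi$ of
compact support.
\end{proof}

\section{A cuspidal lift and proof of the main theorem}\label{sec:conclusion}

\subsection{The supercuspidal component}

Fix a finite place $v_0$ at which $D$ splits, and put $k=F_{v_0}$. By Morita
equivalence, $H(k)$ is the split orthogonal group $\Or_8(k)$ and
$G(k)=\Sp_{12}(k)$. The component $\omega_{v_0}$ is the usual Weil representation of
this pair, for some additive character of $k$. We use that character for all the local
dual pairs below. We need two results on the local theta correspondence.

\begin{itemize}
\item[(T1)] The full theta lift of an irreducible supercuspidal
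representation at its first occurrence in a Witt tower is irreducible and
supercuspidal \cite{Kudla86}, \cite[Chapter~3, IV.4]{MVW}.
\item[(T2)] For an irreducible representation $\rho$ of an orthogonal group in
even dimension $m$, let $n(\rho)$ be the least $n$ such that $\rho$ has a
nonzero lift to $\Sp_{2n}$. Then $n(\rho)+n(\rho\otimes\det)=m$. For an
irreducible representation of $\Sp_{2n}$, the dimensions of its first occurrences in
the two even orthogonal towers of trivial discriminant add up to $4n+4$
\cite{SZ}.
\end{itemize}

\begin{lemma}\label{lem:sigma}
There is an irreducible supercuspidal representation $\sigma$ of $H(k)$ such
that the $G(k)$-module $(\omega_{v_0}\otimes\sigma)_{H(k)}$ is either zero or
irreducible supercuspidal.
\end{lemma}

\begin{proof}
Let $\Delta$ be the quaternion division algebra over $k$, with its norm form. Then
\[
 \SO(\Delta)=\{(a_1,a_2)\in\Delta^\times\times\Delta^\times:
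 \Nrd a_1=\Nrd a_2\}/k^\times,
\]
and conjugation of quaternions exchanges the two factors. Pull back, by the
first projection, an irreducible representation of $\Delta^\times/k^\times$ of
dimension greater than one. The result is nontrivial on the norm-one subgroup of
the first factor, and trivial on that of the second. It is therefore not
invariant under $\Or(\Delta)$. So its induction $\rho$ to the compact group
$\Or(\Delta)$ is irreducible, and $\rho\simeq\rho\otimes\det$.

By (T2), $n(\rho)=2$. By (T1), the lift $\tau$ of $\rho$ to $\Sp_4(k)$ is
supercuspidal. Its first occurrence in the nonsplit tower is in dimension four.
By (T2), its first occurrence in the split tower is in dimension eight. By (T1) again, its lift $\sigma_0$ to
$H(k)$ is supercuspidal. Since $n(\sigma_0)\le2$, (T2) gives
$n(\sigma_0\otimes\det)\ge6$.

Let $\sigma$ be the contragredient of $\sigma_0\otimes\det$. The module in
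the statement is the full lift of $\sigma_0\otimes\det$ to $\Sp_{12}(k)$.
It is zero unless this is the first occurrence, in which case (T1) applies.
\end{proof}

\begin{lemma}\label{lem:positive}
The representation $\sigma$ has a matrix coefficient
$\xi_0\in C_c^\infty(H(k))$ with $\int_{Z(k)}\xi_0(n)\,dn>0$.
\end{lemma}

\begin{proof}
In the split quadratic space of dimension eight, $Z(k)$ is the group
$\bigwedge^2I_2$ attached to a totally isotropic plane $I_2$. Enlarge $I_2$ to a
totally isotropic space $I_3$ of dimension three, and put
$A=\bigwedge^2I_3\supset Z(k)$. Every nonzero smooth representation of $A$ has
nonzero twisted coinvariants for some character; see
\cite[Lemma~3.1]{Deng}. The group $\GL(I_3)\subset H(k)$ is transitive on the
nontrivial characters of $A$. So for $\sigma$ this character may be taken trivial on
$Z(k)$. Hence $\sigma_{Z(k)}\ne0$.

Choose a vector $u_0$ with nonzero image in $\sigma_{Z(k)}$. The center of
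$H(k)$ is finite, so $\sigma$ is unitary and
$\xi_0(h)=(\sigma(h)u_0,u_0)_\sigma$ has compact support. Let $Z_1\subset Z(k)$ be
a compact open subgroup containing the support of $\xi_0|_{Z(k)}$, and let
$u_1$ be the average of $u_0$ over $Z_1$. The vectors $u_0$ and $u_1$ have the same
image in $\sigma_{Z(k)}$. Therefore
\[
 \int_{Z(k)}\xi_0(n)\,dn=\operatorname{vol}(Z_1)\,\|u_1\|^2>0. \qedhere
\]
\end{proof}

\subsection{The Poincar\'e series}

Let $\xi^0\ge0$ be a smooth compactly supported function on the adelic points
of $H$ away from $v_0$, with $\xi^0(1)>0$. For $u\in\sigma$, put
\[
 \xi_u(h)=(\sigma(h_{v_0})u,u_0)_\sigma\,\xi^0(h^{v_0}),\qquad
 \varphi^u(h)=\sum_{\gamma\in H(F)}\xi_u(\gamma h).
\]
Each $\varphi^u$ is smooth and compactly supported on $[H]$. The map
$u\mapsto\varphi^u$ intertwines $\sigma$ with right translation by $H(k)$.
Write $\xi=\xi_{u_0}$ and $\varphi=\varphi^{u_0}$.

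\begin{proposition}\label{prop:Poincare}
For a suitable $\xi^0$, there is a nonzero $x\in V_0$ with
$\varphi_x(1)\ne0$.
\end{proposition}

\begin{proof}
Unfolding gives
\[
 \varphi_Z(1)=\sum_{\gamma\in H(F)/Z(F)}\int_{Z(\A)}\xi(\gamma n)\,dn .
\]
If $\gamma$ contributes, then $\gamma X_0$ lies in the compact set
$\operatorname{supp}(\xi)X_0$. This set contains only finitely many rational points.
By shrinking the support of $\xi^0$ around the identity at one place, we can
arrange that $X_0$ is the only one. Then only the coset $Z(F)$ contributes, and
$\varphi_Z(1)>0$ by Lemma~\ref{lem:positive}.

Fourier expansion on $[U/Z]$ gives $\varphi_Z(1)=\sum_{x\in V_0}\varphi_x(1)$.
The map $u\mapsto\int_{[U]}\varphi^u(n)\,dn$ is a $U(k)$-invariant functional on the
supercuspidal representation $\sigma$, so it vanishes. Thus the term $x=0$ is
zero, and some other term is not.
\end{proof}

\subsection{Conclusion}

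\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\varphi$ and $x$ as in Proposition~\ref{prop:Poincare}, and put
$\OO'=\OO'_x$. Let $\mathcal V$ be the space of the functions
$\Theta(\varphi,\Phi)$ as $\Phi$ varies. It is stable under right translation
by $G(\A)$. Proposition~\ref{prop:unfold} shows that $\FF_{f_x}$ is nonzero on
$\mathcal V$.

Fix the component of $\Phi$ away from $v_0$. The map
$\Phi_{v_0}\otimes u\mapsto\Theta(\varphi^u,\Phi)$ is $H(k)$-invariant and
$G(k)$-equivariant. By Lemma~\ref{lem:sigma}, the representation of $G(k)$ on
$\mathcal V$ is therefore a multiple of an irreducible supercuspidal
representation. Its Jacquet modules vanish, so all functions in $\mathcal V$ are
cuspidal. They have uniform moderate growth, because the theta kernel does
and $\varphi$ has compact support. Hence they are rapidly decreasing
\cite[I.2.12]{MW95}. The closure $\overline{\mathcal V}$ in
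$L^2_{\mathrm{cusp}}([G])$ is then a Hilbert sum of irreducible representations.

For a nilpotent $f\in\g(F)$ and $\kappa\in C_c^\infty(G(\A))$, put
$\Lambda_{f,\kappa}(\eta)=\FF_f(\operatorname{R}(\kappa)\eta)(1)$, where $\operatorname{R}$ is
right translation. This functional is continuous on $L^2([G])$, since $[N_f]$
is compact. For a continuous function $\eta$,
\[
 \Lambda_{f,\kappa}(\eta)=\int_{G(\A)}\kappa(g)\FF_f(\eta)(g)\,dg .
\]
So $\FF_f(\eta)=0$ exactly when $\Lambda_{f,\kappa}(\eta)=0$ for all $\kappa$.
Some $\Lambda_{f_x,\kappa}$ is nonzero on $\overline{\mathcal V}$, and hence on
one of its irreducible summands. Let $\pi$ be the dense subspace of automorphic
forms in that summand. Then $\OO'\in\WO(\pi)$.

If $f$ has $D$-type $(3,3)$, $(5,1)$ or $(6)$, then every
$\Lambda_{f,\kappa}$ vanishes on $\overline{\mathcal V}$, by
Proposition~\ref{prop:vanishing}. So $\WO(\pi)$ contains no orbit of these types. This
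proves (3). It also proves (1), because every partition of $6$ other than $(6)$ and
$(5,1)$ is dominated by $(4,2)$. Assertion (2) follows from
Proposition~\ref{prop:degeneration} and Theorem~\ref{thm:local}(2). The final
assertion is Lemma~\ref{lem:unique}.
\end{proof}

\end{document}
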